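\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hall}[1]{H^{#1}_{\mathrm{all}}}
\newcommand{\clspan}{\overline{\mathrm{span}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Analytic disjointification by Green's formula]{Disjointification in Hoeffding subspaces of $H^1$ by Green's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Rzeszut's theorem that the $L^1$ norm of the square function of a decoupled $U$-statistic with Hilbert-valued analytic kernels is equivalent to the norm in a sum of mixed $H^1(H^2)$ spaces. The proof rests on Green's formula and the Hahn--Banach theorem, and gives the constant $17^m$ for kernels of $m$ variables.
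\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\D$ is the unit disc, $\T$ is the unit circle with its Haar probability measure, and $\cH$ is a separable complex Hilbert space with norm $|\cdot|$. For $I\subseteq\N$, put
\begin{align*}
U^1_m(\T^I)&=\clspan\{\xi^\nu:\ \text{exactly $m$ of the $\nu_k$ are nonzero}\}\subset L^1(\T^I),\\
\hall{p}(\T^I,\cH)&=\clspan\{\xi^\nu h:\ \text{all }\nu_k\geq0,\ h\in\cH\}\subset L^p(\T^I,\cH).
\end{align*}
Elements of $\hall1$ are called analytic. Rzeszut \cite{R19} described the norm of $U^1_m(\T^\N)$ by a sum of $2^m$ mixed $L^1(L^2)$ spaces. In \cite[Theorem 3.2]{R25} he showed that analytic functions admit such a decomposition with analytic summands. Our purpose is a short, self-contained proof of the latter result, which is Theorem \ref{main} below.

For $m=1$ the result says that, for $f_i\in H^1(\T,\cH)$,
\[
\int_{\T^\N}\Big(\sum_i|f_i(x_i)|^2\Big)^{1/2}\dd x\simeq
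\inf_{f_i=g_i+h_i}\bigg[\sum_i\|g_i\|_{H^1}+\Big(\sum_i\|h_i\|_{H^2}^2\Big)^{1/2}\bigg].
\]
This follows from the Johnson--Schechtman inequality \cite{JS} and the $K$-closedness of $(H^1,H^2)$ in $(L^1,L^2)$, due to Pisier \cite{Pi} and Bourgain \cite{B92}. The proof in \cite{R25} is an induction starting from this case. Its inductive step uses an extension to $\T^\N$ of the interpolation theorem of Kislyakov and Xu \cite{KX}, an unconditional basis of $H^1$ to turn mixed Hardy spaces into lattices (after Xu \cite{Xu}), and a square function inequality for Hardy martingales.

We use none of these results. Instead, we obtain a non-analytic decomposition of $f$ by one duality argument, valid for all $m$ at once, and record the sizes of its summands in weights $v_A$, $A\subseteq[1,m]$. We extend the weights harmonically to the polydisc and use them to split the mixed derivative $Df=\partial_1\cdots\partial_mf$. After a shift of frequencies, the analytic summands are
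\begin{equation}\label{formula}
q_A=D^*\Big(\frac{v_A}{v}\,Df\Big),\qquad v=\sum_Av_A .
\end{equation}

Two weighted estimates for $D$ control these summands. One is Chang's Carleson measure theorem \cite{Ch} (see also \cite{St}), for which we include a version of the classical proof by Green's formula. The other, Lemma \ref{inverse}, is a Littlewood--Paley inequality for analytic functions that needs no Muckenhoupt condition on the weight. Proving weighted inequalities by computing a Laplacian is a standard Bellman function technique (see e.g.\ \cite{PW}), and our absorption of the cross term is of the kind used by Donnelly and Fefferman \cite{DF}. Passing from $L^1$ to weighted $L^2$ is the usual change of density. Duality and conditioning also appear in the non-analytic argument of \cite{R19}, which iterates a weighted one-variable inequality. Our contribution is the splitting \eqref{formula}, with Lemma \ref{inverse} to control it, and the direct proof of Theorem \ref{lebesgue}.

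Section 2 contains the two estimates and the splitting. The decomposition theorems are proved in Section 3. In Section 4 we observe that the splitting also yields $K$-closedness of Hardy spaces on the polydisc.

\section{Theorem of Chang and analytic splitting on $\T^m$}

Equip $\D$ with the probability measure $\mathrm{d}\mu=\frac2\pi\log\frac1{|z|}\dd x\dd y$, and $\D^m$ with its $m$-th power. Write $\partial=\partial/\partial z$. For smooth $\Phi\geq0$ on $\overline\D$, Green's formula gives
\begin{equation}\label{green}
\int_\D\partial\bar\partial\Phi=\int_\T\Phi-\Phi(0)\leq\int_\T\Phi .
\end{equation}
We apply it to products of real functions, for which
\begin{equation}\label{leibniz}
\partial\bar\partial(PQ)\geq Q\,\partial\bar\partial P-2|\partial P||\partial Q|+P\,\partial\bar\partial Q .
\end{equation}

We identify a function on $\T^m$ with its Poisson extension, which is harmonic in each variable. Smooth functions extend smoothly to $\overline\D{}^m$. In integrals over the disc or polydisc, products, quotients and norms are formed \emph{after} extending.

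Let $Dg=\partial_1\cdots\partial_mg$, and let $H^2_0\subset L^2(\T^m,\cH)$ be the closed span of the $\xi^\nu h$ with all $\nu_k\geq1$. The functions $kz^{k-1}$, $k\geq1$, are orthonormal in $L^2(\mu)$, since $4k^2\int_0^1r^{2k-1}\log\frac1r\dd r=1$. Hence $D:L^2(\T^m,\cH)\to L^2(\D^m,\cH)$ is isometric on $H^2_0$ and vanishes on its orthogonal complement. In particular,
\begin{equation}\label{isometry}
\|D\|\leq1,\qquad \operatorname{ran}D^*=H^2_0,\qquad D^*Df=f\ \text{ for }f\in H^2_0 .
\end{equation}

\begin{lem}\label{inverse}
If $f:\T^m\to\cH$ is an analytic polynomial and $v:\T^m\to(0,\infty)$ is smooth, then
\[
\int_{\D^m}\frac{|Df|^2}{v^2}\leq3^m\int_{\T^m}\frac{|f|^2}{v^2}.
\]
\end{lem}

\begin{proof}
Let $m=1$. Since $f$ is holomorphic and $v$ is harmonic,
\[
\partial\bar\partial|f|^2=|f'|^2,\qquad \big|\partial|f|^2\big|\leq|f||f'|,\qquad \partial\bar\partial (v^{-2})=6v^{-4}|\partial v|^2 .
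\]
With $a=|f'|/v$ and $b=|f||\partial v|/v^2$, inequality \eqref{leibniz} gives
\[
\partial\bar\partial\big(|f|^2v^{-2}\big)\geq a^2-4ab+6b^2=\tfrac13a^2+\tfrac23(a-3b)^2\geq\tfrac13a^2,
\]
and \eqref{green} proves the claim. For general $m$, put
\[
I_k=\int_{\D^k\times\T^{m-k}}|\partial_1\cdots\partial_kf|^2v^{-2}.
\]
As functions of $z_k$ alone, $\partial_1\cdots\partial_{k-1}f$ is an analytic polynomial and $v$ is positive and harmonic. Thus $I_k\leq3I_{k-1}$ by Fubini's theorem, and $I_m\leq3^mI_0$.
\end{proof}

\begin{thm}[Chang]\label{chang}
If $g:\T^m\to\cH$ and $u:\T^m\to\C$ are smooth and $|g|\leq1$, then
\[
\int_{\D^m}|u\,Dg|^2\leq12^m\int_{\T^m}|u|^2 .
\]
\end{thm}

\begin{proof}
First take functions of one variable, with $u$ real and no bound imposed on $g$. Then $\partial\bar\partial|g|^2=|\partial g|^2+|\bar\partial g|^2$, $\big|\partial|g|^2\big|\leq|g|(|\partial g|+|\bar\partial g|)$ and $\partial\bar\partial (u^2)=2|\partial u|^2$. With $a=|u\,\partial g|$, $b=|g\,\partial u|$ and $c=|u\,\bar\partial g|$, inequality \eqref{leibniz} gives
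\begin{align*}
\partial\bar\partial\big(|g|^2u^2\big)&\geq a^2+c^2-4(a+c)b+2b^2\\
&=\tfrac12a^2-10b^2+\tfrac12(a-4b)^2+(c-2b)^2 .
\end{align*}
Applying \eqref{green} to $|g|^2u^2$ and to $u^2$, we get
\begin{equation}\label{onevar}
\int_\D|u\,\partial g|^2\leq2\int_\T|ug|^2+20\int_\D|g\,\partial u|^2,
\qquad \int_\D|\partial u|^2\leq\frac12\int_\T u^2 .
\end{equation}

Now induct on $m$, the case $m=0$ being trivial. By treating real and imaginary parts separately, it suffices to do the inductive step for real $u$. Let $D'=\partial_1\cdots\partial_{m-1}$. Apply the first inequality of \eqref{onevar} to $u$ and $D'g$ in the variable $z_m$. Then apply the induction hypothesis for each fixed $z_m\in\overline\D$, noting that $|g(\cdot,z_m)|\leq1$. This gives
\begin{align*}
\int_{\D^m}|u\,Dg|^2
&\leq2\int_{\D^{m-1}\times\T}|u\,D'g|^2+20\int_{\D^{m-1}\times\D}|\partial_mu\,D'g|^2\\
&\leq12^{m-1}\Big(2\int_{\T^m}u^2+20\int_{\T^{m-1}\times\D}|\partial_mu|^2\Big).
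\end{align*}
By the second inequality of \eqref{onevar}, the bracket is at most $12\int_{\T^m}u^2$.
\end{proof}

Let $\Omega=\N\times\T$ and $\Omega_n=[1,n]\times\T$, with counting measure on the first factor. We regard a family $q=(q_i)_{i\in\N^m}$ of functions $\T^m\to\cH$ as a single function of $\omega=(i,\xi)\in\Omega^m$. Functions on $\Omega_n^m$ are finite families, extended by zero when necessary. Analyticity, smoothness, being a polynomial, Poisson extension and the operators $D,D^*$ are understood for each $i$ separately.

The letter $A$ will denote a subset of $[1,m]$, and $B$ its complement. Put
\[
\rho_Aq(\omega_A)=\Big(\int_{\Omega^B}|q(\omega_A,\omega_B)|^2\dd\omega_B\Big)^{1/2},
\qquad \|q\|_A=\int_{\Omega^A}\rho_Aq ,
\]
where $\Omega^\emptyset$ is a point of mass one. Explicitly,
\begin{equation}\label{mixed}
\|q\|_A=\sum_{i_A\in\N^A}\int_{\T^A}\Big(\sum_{i_B\in\N^B}\int_{\T^B}|q_{i_A,i_B}(\xi_A,\xi_B)|^2\dd\xi_B\Big)^{1/2}\dd\xi_A ,
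\end{equation}
which is the norm of the space $E_{A,B}(\cH)$ of \cite{R25}. Since $\Omega_n$ has finite measure, these norms are continuous on $L^2(\Omega_n^m,\cH)$.

\begin{cor}\label{split}
Let $f$ be an analytic polynomial on $\Omega_n^m$. For each $A$, let $v_A\geq0$ be a smooth function on $\Omega_n^A$, and suppose that $v(\omega)=\sum_Av_A(\omega_A)$ is strictly positive. Then $f=\sum_Aq_A$, where the $q_A\in L^2(\Omega_n^m,\cH)$ are analytic and
\[
\|q_A\|_A\leq6^m\,\|v_A\|_{L^2(\Omega_n^A)}\,\|f/v\|_{L^2(\Omega_n^m)} .
\]
\end{cor}

\begin{proof}
We may multiply $f$ by $\xi_1\cdots\xi_m$ and divide the summands by this character afterwards. It therefore suffices to assume that $f$ has components in $H^2_0$ and to find summands with components in $H^2_0$. Define them by \eqref{formula}. By \eqref{isometry}, their components lie in $H^2_0$ and $\sum_Aq_A=D^*Df=f$.

Fix $A$. We have $\|q_A\|_A=\langle q_A,g_0\rangle$ for $g_0=q_A/\rho_Aq_A$, where $0/0=0$. The Fej\'er means of $g_0$ converge to it in $L^2$, and they inherit the bound $\rho_Ag_0\leq1$ because they are averages of translates. So it suffices to estimate $\langle q_A,g\rangle$ for trigonometric polynomials $g$ with $\rho_Ag\leq1$. With norms taken in $L^2([1,n]^m\times\D^m,\cH)$,
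\begin{equation}\label{pairing}
|\langle q_A,g\rangle|=|\langle v^{-1}Df,\,v_ADg\rangle|\leq\|v^{-1}Df\|_2\,\|v_ADg\|_2 .
\end{equation}
By Lemma \ref{inverse}, the first factor is at most $3^{m/2}\|f/v\|_{L^2(\Omega_n^m)}$.

For the second factor, write $D=D_AD_B$ with $D_A=\prod_{k\in A}\partial_k$, and fix $i_A$. The function
\[
G(\xi_A)=\big(D_Bg_{i_A,i_B}(\xi_A,\cdot)\big)_{i_B}
\]
is a trigonometric polynomial on $\T^A$ with values in the Hilbert space $L^2([1,n]^B\times\D^B,\cH)$. Since $D_B$ is a contraction, $|G(\xi_A)|\leq\rho_Ag(i_A,\xi_A)\leq1$. The extension of $u=v_A(i_A,\cdot)$ does not depend on $z_B$, so Theorem \ref{chang} yields
\[
\sum_{i_B}\int_{\D^m}|u\,Dg_{i_A,i_B}|^2=\int_{\D^A}|u\,D_AG|^2\leq12^{m}\int_{\T^A}u^2 .
\]
Summing over $i_A$ gives $\|v_ADg\|_2\leq12^{m/2}\|v_A\|_{L^2(\Omega_n^A)}$, and \eqref{pairing} finishes the proof.
\end{proof}

\section{Decomposition theorems}

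Let $x^{(k)}_l$, for $k\in[1,m]$ and $l\in\N$, be independent and uniformly distributed on $\T$. For $i\in\N^m$ write $x_i=(x^{(1)}_{i_1},\ldots,x^{(m)}_{i_m})$. For a family $f=(f_i)_{i\in\N^m}$, put
\[
Sf=\Big(\sum_{i}|f_i(x_i)|^2\Big)^{1/2},\qquad N(f)=\E\,Sf .
\]
The norm $N$ is related to Hoeffding subspaces as follows. Suppose that $F(y)=\sum_{i_1<\ldots<i_m}f_i(y_{i_1},\ldots,y_{i_m})\in U^1_m(\T^\N)$, with kernels of mean zero in each variable, and set $f_i=0$ for the remaining $i$. The inequalities of Bourgain \cite[Proposition 7]{B80} and Zinn \cite{Zi} give
\begin{equation}\label{hoeffding}
\|F\|_{L^1(\T^\N)}\simeq_mN(f).
\end{equation}
As in \cite{R25}, the main theorem is a statement about $N$, and \eqref{hoeffding} plays no part in its proof.

For any family $q$ we have $Sq\leq\sum_{i_A}\big(\sum_{i_B}|q_i(x_i)|^2\big)^{1/2}$. Jensen's inequality in the variables $x^{(k)}$, $k\in B$, gives the second of the following inequalities, the first being obvious:
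\begin{equation}\label{easy}
\|q_i\|_{L^1(\T^m,\cH)}\leq N(q)\leq\|q\|_A\qquad\text{for all $i$ and $A$}.
\end{equation}
We first prove the converse without analyticity. Apart from the constant, it is due to Johnson and Schechtman \cite{JS} for $m=1$ and to Rzeszut \cite{R19} in general.

\begin{thm}[Johnson, Schechtman; Rzeszut]\label{lebesgue}
For $f\in L^2(\Omega_n^m,\cH)$,
\[
\sigma(f):=\inf\Big\{\sum_A\|p_A\|_A:\ f=\sum_Ap_A,\ p_A\in L^2(\Omega_n^m,\cH)\Big\}\leq2^{m/2}N(f).
\]
\end{thm}

\begin{proof}
The seminorm $\sigma$ is dominated by $\|\cdot\|_\emptyset$, which is the $L^2$ norm. By the Hahn--Banach theorem, there is $g\in L^2$ with $\langle f,g\rangle=\sigma(f)$ and $|\langle q,g\rangle|\leq\sigma(q)\leq\|q\|_A$ for all $q\in L^2$ and all $A$. Take $q=\mathbf 1_E(\omega_A)g$, where $E=\{\rho_Ag>1\}$. We get $\int_E(\rho_Ag)^2\leq\int_E\rho_Ag<\infty$, so $E$ is null. Thus $\rho_Ag\leq1$ almost everywhere, for every $A$.

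Fix $i$, and group the indices $j$ according to the set $A=\{k:j_k=i_k\}$. For such $j$, the coordinates of $x_j$ in $A$ coincide with those of $x_i$, and its coordinates in $B$ are independent of $x_i$. Hence, for almost every $\xi$,
\begin{align*}
\E\big((Sg)^2\mid x_i=\xi\big)
&\leq\sum_A\sum_{j_B}\int_{\T^B}|g_{i_A,j_B}(\xi_A,\eta_B)|^2\dd\eta_B\\
&=\sum_A\rho_Ag(i_A,\xi_A)^2\leq2^m,
\end{align*}
and so $\E(Sg\mid x_i)\leq2^{m/2}$.

Let $a_i=|f_i(x_i)||g_i(x_i)|$ and $Z=\sum_ia_i$. Then $\sigma(f)\leq\E Z<\infty$. Also $Z\leq Sf\cdot Sg$, and therefore $Z\leq(Sf)^{1/2}(Z\,Sg)^{1/2}$. By the Cauchy--Schwarz inequality,
\[
(\E Z)^2\leq N(f)\,\E(Z\,Sg)=N(f)\sum_i\E\big(a_i\,\E(Sg\mid x_i)\big)\leq2^{m/2}N(f)\,\E Z .
\]
Thus $\sigma(f)\leq\E Z\leq2^{m/2}N(f)$.
\end{proof}

\begin{thm}[Rzeszut, with an explicit constant]\label{main}
Let $m\geq1$ and $f_i\in\hall1(\T^m,\cH)$ for $i\in\N^m$. Then
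\[
N(f)\leq\inf\sum_{A\subseteq[1,m]}\|q_A\|_A\leq17^mN(f),
\]
where $\|\cdot\|_A$ is given by \eqref{mixed} and the infimum runs over all decompositions $f_i=\sum_Aq_{A,i}$ with $q_{A,i}\in\hall1(\T^m,\cH)$.
\end{thm}

\begin{proof}
The left inequality follows from \eqref{easy} and the triangle inequality for $N$.

For the right one, suppose first that $f$ is a nonzero analytic polynomial on some $\Omega_n^m$, and let $M>2^{m/2}N(f)$. By Theorem \ref{lebesgue}, $f=\sum_Ap_A$ with $\sum_A\|p_A\|_A<M$. We may assume that the $p_A$ are trigonometric polynomials: approximate those with $A\neq\emptyset$ in $L^2$, and let $p_\emptyset$ be the remainder. Define smooth positive weights on $\Omega_n^A$ by
\[
v_A=\big((\rho_Ap_A)^2+\delta\big)^{1/4},
\]
and put $s_A=\|v_A\|_{L^2(\Omega_n^A)}$. As $\delta\to0$ we have $s_A^2\to\|p_A\|_A$, so we can fix $\delta>0$ with $\sum_As_A^2<M$. Since $\rho_Ap_A\leq v_A^2$,
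\[
\|f/v\|_{L^2(\Omega_n^m)}\leq\sum_A\|p_A/v_A\|_{L^2(\Omega_n^m)}=\sum_A\|(\rho_Ap_A)/v_A\|_{L^2(\Omega_n^A)}\leq\sum_As_A .
\]
Corollary \ref{split} now gives an analytic decomposition with
\[
\sum_A\|q_A\|_A\leq6^m\Big(\sum_As_A\Big)^2\leq12^m\sum_As_A^2<12^mM .
\]
Because $12\sqrt2<17$, we may choose $M=(17/12)^mN(f)$. This settles the polynomial case.

Finally, let $f$ be any analytic family with $N(f)<\infty$. Its truncations to $[1,n]^m$ converge to it in $N$ by dominated convergence, and $N(h)\leq\sum_i\|h_i\|_{L^1}$ for every $h$. Hence finite families of analytic polynomials approximate $f$ in $N$. Given $\varepsilon>0$, we can therefore write $f$ as an $N$-convergent series $\sum_rf^r$ of such families, with $\sum_rN(f^r)\leq N(f)+\varepsilon$. Decompose each $f^r=\sum_Aq_A^r$ as above. By \eqref{easy}, each series $q_{A,i}=\sum_rq^r_{A,i}$ converges absolutely in $\hall1(\T^m,\cH)$, and $\sum_Aq_{A,i}=f_i$. By Minkowski's inequality,
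\[
\sum_A\|q_A\|_A\leq\sum_r\sum_A\|q_A^r\|_A\leq17^m\big(N(f)+\varepsilon\big).\qedhere
\]
\end{proof}

Wherever $f_i=0$, we may replace all the $q_{A,i}$ by zero. If the $f_i$ have mean zero in each variable, the summands can be chosen to have it too: apply the theorem to $\bar\xi_1\cdots\bar\xi_mf_i$ and multiply back. Together with \eqref{hoeffding}, this gives the description of the norm of $U^1_m\cap\hall1$ obtained in \cite{R25}.

\section{Interpolation of $\hall{p}(\T^m,\cH)$}

Recall that $K(f,t;X_0,X_1)=\inf\{\|f_0\|_{X_0}+t\|f_1\|_{X_1}:f=f_0+f_1\}$. With only two nonzero weights, Corollary \ref{split} gives the $K$-closedness theorem of Pisier and Bourgain quoted in the introduction, together with Xu's extension of it to the polydisc \cite{Xu}.

\begin{thm}
For $f\in\hall1(\T^m,\cH)$ and $t>0$,
\[
K\big(f,t;\hall1,\hall2\big)\leq4\cdot6^m\,K\big(f,t;L^1,L^2\big).
\]
\end{thm}

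\begin{proof}
Both sides are continuous on $\hall1$, so let $f$ be an analytic polynomial. Suppose that $f=p_1+p_2$ and $\|p_1\|_1+t\|p_2\|_2<M$. As before, we may take $p_1,p_2$ to be trigonometric polynomials. Use Corollary \ref{split} with $n=1$,
\[
v_{[1,m]}=(|p_1|^2+\delta)^{1/4},\qquad v_\emptyset=M^{1/2}/t,
\]
and all other weights equal to zero, so that the other summands vanish. For small $\delta>0$ we have $\|v_{[1,m]}\|_2\leq M^{1/2}$ and
\[
\|f/v\|_2\leq\|p_1/v_{[1,m]}\|_2+\|p_2/v_\emptyset\|_2\leq2M^{1/2}.
\]
Hence $\|q_{[1,m]}\|_1+t\|q_\emptyset\|_2\leq4\cdot6^mM$.
\end{proof}

\end{document}
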